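\documentclass{amsart}
\usepackage{amssymb}

\title{Permutohedra, shifted lattices, and reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\A{\mathcal{A}}
\def\Vol{\mathrm{Vol}\,}

\begin{document}

\begin{abstract}
The number of lattice points in a trimmed Minkowski sum of coordinate simplices
is given by Postnikov's formula, a sum of products of rising powers over
draconian sequences. We give a short proof of this formula. Trimming the
polytope amounts to shifting the lattice by $(\frac1n,\dots,\frac1n)$. By
reciprocity, the counting polynomial is then determined by which small Minkowski
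sums contain one particular point, and this is the dragon marriage condition.
The proof uses no subdivisions, spanning trees, mixed volumes, or algebraic
geometry. The volume formula and the duality theorem follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

A {\it coordinate simplex\/} in $\R^n$ is the convex hull of some of the
coordinate vectors. Among the Minkowski sums of such simplices are the regular
permutohedron, the associahedron, graphical zonotopes, and the Pitman--Stanley
polytope. The central theorem of Postnikov's paper \cite[Theorem~11.3]{Pos}
counts the lattice points in all these {\it generalized permutohedra\/} and in
their {\it trimmed\/} versions. The count is a sum over the sequences that
satisfy a variant of Hall's condition, called the {\it dragon marriage
condition}. Forests and Catalan numbers appear as special cases.

In this paper we give a new proof of this theorem, in its full generality. Let
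$\theta=(\frac1n,\dots,\frac1n)$. Lattice points of the trimmed polytope
correspond to the points of $\Z^n+\theta$ in the untrimmed one. Their number is
a polynomial of degree at most $n-1$ in the weights of the simplices. Such a
polynomial is determined by its values at $-a$, for nonnegative integer vectors
$a$ with sum at most $n-1$. By {\it reciprocity}, these values count points of
$\Z^n-\theta$ in sums of at most $n-1$ simplices. A sum this small has room for
only one such point, namely $(1-\frac1n,\dots,1-\frac1n)$, and it contains this
point exactly when the dragon marriage condition holds.

The original proof first finds the volume, by Bernstein's theorem on polynomial
systems. It then uses the Cayley trick to pass between triangulations of a root
polytope and fine mixed subdivisions, labels the cells by spanning trees, and
studies the degree vectors of these trees. One can rearrange it to avoid
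Bernstein's theorem, by \cite[Lemma~11.7 and Theorem~12.9]{Pos}, or to avoid the
subdivisions, by \cite[Lemma~11.7 and Remark~14.10]{Pos}, but each of these
routes relies on the tool that the other omits. Subdivisions also underlie the
recent treatment by Thawinrak~\cite{Tha} and the bijections of K\'alm\'an and
T\'othm\'er\'esz~\cite{KT}. A second approach goes through the exceptional
Hirzebruch--Riemann--Roch theorem of Berget, Eur, Spink, and Tseng~\cite{BEST}.
Larson, Li, Payne, and Proudfoot \cite[Corollary~7.5]{LLPP} extended the formula
to matroids in this way, by comparing $K$-rings with Chow rings. Our proof needs
none of this. Its one general tool is McMullen's form~\cite{McM} of
Ehrhart--Macdonald reciprocity, which holds for all lattice polytopes, and which
we prove from elementary convexity.

Several ingredients have antecedents. Postnikov counts integer translates of a
simplex inside the polytope \cite[Lemma~14.9]{Pos}; we count their barycenters.
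Shifting so that no lattice point lies on a boundary is a device of Beck and
Sottile~\cite{BS}. Jochemko and Sanyal~\cite{JS2} expand valuations of Minkowski
sums in the binomial basis, using nonnegative arguments. Our use of negative
arguments parallels the use of the classes $1-[\mathcal L^{-1}]$ in~\cite{LLPP}.
Jochemko and Ravichandran~\cite{JR} use polynomiality to extend Postnikov's
formula, taken as known, to signed sums. What we have not seen elsewhere is that
trimming and the dragon marriage condition come from two opposite shifts of the
lattice, so that reciprocity proves the formula.

The paper is organized as follows. In Section~\ref{sec:gp}, we state the formula
(Theorem~\ref{th:main}). In Section~\ref{sec:shift}, we examine the two shifted
lattices. In Section~\ref{sec:proof}, we prove the formula. In
Section~\ref{sec:vol}, we deduce the volume formula and the duality theorem
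(Corollaries~\ref{cor:vol} and~\ref{cor:dual}). Appendix~\ref{sec:app} contains
a short proof of reciprocity.

We write $[n]=\{1,\dots,n\}$ and $\N=\{0,1,2,\dots\}$. For a vector $t$, we let
$t(J)=\sum_{j\in J}t_j$, and $|t|$ denotes the sum of all its coordinates. The
relative interior of a polytope $P$ is $P^\circ$; if $P$ is a point, then
$P^\circ=P$.

\section{Generalized permutohedra and draconian sequences}
\label{sec:gp}

Let $G\subseteq K_{m,n}$ be a bipartite graph without isolated vertices. Denote
by $I_i\subseteq[n]$ the set of neighbors of its $i$-th left vertex, and put
$I_S=\bigcup_{i\in S}I_i$ for $S\subseteq[m]$. Let $\Delta_I\subset\R^n$ be the
convex hull of the coordinate vectors $e_j$, $j\in I$. The following definitions
are from~\cite{Pos}.

\begin{definition}
For $y\in\R_{\geq0}^m$, the {\it generalized permutohedron\/} and the {\it
trimmed generalized permutohedron\/} are
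$$
P_G(y)=y_1\Delta_{I_1}+\cdots+y_m\Delta_{I_m},\qquad
P_G^-(y)=\{t\in\R^n\mid t+\Delta_{[n]}\subseteq P_G(y)\}.
$$
A sequence $a\in\N^m$ is {\it $G$-draconian\/} if $|a|=n-1$ and it satisfies the
{\it dragon marriage condition\/}: $a(S)\leq|I_S|-1$ for all nonempty
$S\subseteq[m]$. Let $D_G$ be the set of these sequences.
\end{definition}

Let $(x)_k=x(x+1)\cdots(x+k-1)$ be the rising power, with $(x)_0=1$.

\begin{theorem}
\label{th:main}
{\rm Postnikov \cite[Theorem~11.3]{Pos}} \
For every $y\in\N^m$,
\begin{equation}
\label{eq:main}
\#(P_G^-(y)\cap\Z^n)=\sum_{d\in D_G}
\frac{(y_1)_{d_1}}{d_1!}\cdots\frac{(y_m)_{d_m}}{d_m!}.
\end{equation}
In particular, $P_G^-(1,\dots,1)$ has $\#D_G$ lattice points. If $I_1=[n]$, then
the same sum, with $y_1+1$ in place of $y_1$, counts the lattice points of
$P_G(y)$.
\end{theorem}

\begin{example}
\label{ex:trapezoid}
Take $n=3$, $I_1=\{1,2,3\}$, and $I_2=\{1,2\}$. Then $D_G$ consists of $(2,0)$
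and $(1,1)$, and the sum is $\frac12y_1(y_1+1)+y_1y_2$. The lattice points of
$P_G^-(y)$ form a trapezoid with rows of lengths $y_2+1,\dots,y_2+y_1$.
\end{example}

\section{Shifted lattices and the dragon marriage condition}
\label{sec:shift}

For $J\subseteq[n]$, let $z_J(y)=\sum_{i:\,I_i\subseteq J}y_i$. We begin with
the standard description of $P_G(y)$ by inequalities, cf.\
\cite[Proposition~6.3]{Pos}, and its usual greedy proof.

\begin{lemma}
\label{lem:ineq}
A point $t\in\R^n$ lies in $P_G(y)$ if and only if $|t|=|y|$ and
$t(J)\geq z_J(y)$ for all $J\subseteq[n]$.
\end{lemma}

\begin{proof}
On $\Delta_I$ we have $t(J)\geq0$, and $t(J)=1$ when $I\subseteq J$. So the
conditions are necessary. Suppose that $t$ satisfies them. By sorting its
coefficients, we can write any linear form as $f(x)=c_0|x|+\sum_{k=1}^r
c_k\,x(J_k)$, where $c_1,\dots,c_r>0$ and $J_1\supset\cdots\supset J_r$. Choose
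$j_i\in I_i$ lying in as few of the $J_k$ as possible. Then $j_i\in J_k$ if and
only if $I_i\subseteq J_k$. Hence the point $v=\sum y_ie_{j_i}$ of $P_G(y)$ has
$v(J_k)=z_{J_k}(y)$ for all $k$, and $f(v)\leq f(t)$. Thus no linear form
strictly separates $t$ from $P_G(y)$.
\end{proof}

Let $\theta=(\frac1n,\dots,\frac1n)$. The shift by $+\theta$ accounts for
trimming.

\begin{lemma}
\label{lem:plus}
For $y\in\N^m$ and $b\in\Z^n$, the following are equivalent:
\begin{enumerate}
\item $b\in P_G^-(y)$;
\item $b+\theta\in P_G(y)$;
\item $|b|=|y|-1$, and $b(J)\geq z_J(y)$ for all $J\subsetneq[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\theta\in\Delta_{[n]}$, (1) implies (2). By Lemma~\ref{lem:ineq}, (2)
gives $|b|+1=|y|$ and $b(J)+|J|/n\geq z_J(y)$. Rounding down, we get (3). If (3)
holds, then every $b+e_j$ lies in $P_G(y)$ by Lemma~\ref{lem:ineq}, which
gives~(1).
\end{proof}

The shift by $-\theta$ accounts for the dragon marriage condition.

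\begin{lemma}
\label{lem:minus}
Let $a\in\N^m$ and $|a|\leq n-1$. If $a\notin D_G$, then $P_G(a)$ contains no
point of $\Z^n-\theta$. If $a\in D_G$, then it contains exactly one, this point
lies in $P_G(a)^\circ$, and $\dim P_G(a)=n-1$.
\end{lemma}

\begin{proof}
A point of $P_G(a)$ has nonnegative coordinates with sum $|a|\leq n-1$. If it
lies in $\Z^n-\theta$, then each coordinate is at least $1-\frac1n$. So the
point can only be $p=(1-\frac1n,\dots,1-\frac1n)$.

We have $p(J)=|J|-|J|/n$, and the $z_J(a)$ are integers. By
Lemma~\ref{lem:ineq}, $p\in P_G(a)$ if and only if $|a|=n-1$ and
\begin{equation}
\label{eq:dragon}
z_J(a)\leq|J|-1\quad\text{for all nonempty }J\subseteq[n].
\end{equation}
This is the dragon marriage condition. Indeed, \eqref{eq:dragon} gives
$a(S)\leq z_{I_S}(a)\leq|I_S|-1$. Conversely, let $S=\{i\mid I_i\subseteq J\}$.
Then either $S$ is empty and $z_J(a)=0$, or
$z_J(a)=a(S)\leq|I_S|-1\leq|J|-1$.

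Finally, let $p\in P_G(a)$. For $\emptyset\neq J\subsetneq[n]$ the number $p(J)$
is not an integer, so $p(J)>z_J(a)$. Thus $P_G(a)$ contains a neighborhood of
$p$ in the hyperplane $|t|=n-1$.
\end{proof}

\section{Lattice points via reciprocity}
\label{sec:proof}

Opposite shifts of the lattice are related by the following general fact. It is
a case of McMullen's theorems on translation-invariant valuations; see
also~\cite[Section~4]{JS1}. We prove it in Appendix~\ref{sec:app}.

\begin{theorem}
\label{th:rec}
{\rm McMullen \cite{McM}} \
Let $P_1,\dots,P_m\subset\R^n$ be nonempty polytopes with vertices in $\Z^n$,
let $P(y)=\sum y_iP_i$, and let $\xi\in\R^n$. There is a polynomial $L$ of
degree at most $\dim(P_1+\cdots+P_m)$ such that, for all $y\in\N^m$,
\begin{align*}
L(y)&=\#\big(P(y)\cap(\Z^n+\xi)\big),\\
L(-y)&=(-1)^{\dim P(y)}\,\#\big(P(y)^\circ\cap(\Z^n-\xi)\big).
\end{align*}
\end{theorem}

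\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:rec} with $P_i=\Delta_{I_i}$ and $\xi=\theta$. Then
$\deg L\leq n-1$. By Lemma~\ref{lem:plus}, $L(y)$ is the left-hand side
of~\eqref{eq:main}. By Lemma~\ref{lem:minus}, for $a\in\N^m$ with $|a|\leq n-1$,
$$
L(-a)=\begin{cases}(-1)^{n-1}&\text{if }a\in D_G,\\ 0&\text{otherwise.}
\end{cases}
$$
The right-hand side $R(y)$ of~\eqref{eq:main} takes the same values at these
points. Indeed,
$$
R(-a)=(-1)^{n-1}\sum_{d\in D_G}\binom{a_1}{d_1}\cdots\binom{a_m}{d_m}.
$$
A nonzero term has $d_i\leq a_i$ for all $i$, and then $d=a$, because
$|d|=n-1\geq|a|$.

These values determine a polynomial of degree at most $n-1$. To see this, write
$$
L(-y)-R(-y)=\sum_{d\in\N^m,\ |d|\leq n-1}c_d\binom{y_1}{d_1}\cdots
\binom{y_m}{d_m}.
$$
If some $c_d\neq0$, take such a $d$ with $|d|$ minimal. Setting $y=d$ gives
$0=c_d$, a contradiction. Thus $L=R$, which is~\eqref{eq:main}.

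At $y=(1,\dots,1)$ every term of the sum equals $1$. If $I_1=[n]$, then
increasing $y_1$ by $1$ changes no $z_J(y)$ with $J\subsetneq[n]$. So
$P_G^-(y_1+1,y_2,\dots,y_m)$ and $P_G(y)$ have the same lattice points, by
Lemmas~\ref{lem:ineq} and~\ref{lem:plus}.
\end{proof}

\begin{example}
In Example~\ref{ex:trapezoid}, the point $(\frac23,\frac23,\frac23)$ lies in
$2\Delta_{I_1}$ and in $\Delta_{I_1}+\Delta_{I_2}$, but not in $2\Delta_{I_2}$.
So $L$ is the quadratic polynomial that equals $1$ at $(-2,0)$ and $(-1,-1)$ and
vanishes at $(0,-2)$, $(-1,0)$, $(0,-1)$, and $(0,0)$. This polynomial is
$\frac12y_1(y_1+1)+y_1y_2$.
\end{example}

\section{Volume and duality}
\label{sec:vol}

The volume formula, which is an input to the original proof, now comes out as a
consequence. As in~\cite{Pos}, $\Vol$ denotes the $(n-1)$-dimensional volume of
the projection to the first $n-1$ coordinates.

\begin{corollary}
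\label{cor:vol}
{\rm \cite[Theorem~9.3]{Pos}} \
For $y\in\R_{\geq0}^m$, we have
$$
\Vol P_G(y)=\sum_{d\in D_G}\frac{y_1^{d_1}}{d_1!}\cdots\frac{y_m^{d_m}}{d_m!}.
$$
\end{corollary}

\begin{proof}
For $y\in\N^m$, the projection maps the points of $\Z^n+\theta$ in the
hyperplane $|t|=|y|$ bijectively onto a fixed translate of $\Z^{n-1}$. Hence
$\Vol P_G(y)=\lim_{r\to\infty}L(ry)/r^{n-1}$, which is the stated sum. The
identity extends to rational $y$ by homogeneity and to real $y$ by continuity.
\end{proof}

Let $G^*\subseteq K_{n,m}$ be the graph $G$ with its two sides exchanged.

\begin{corollary}
\label{cor:dual}
{\rm \cite[Corollary~11.8]{Pos}} \
The polytopes $P_G^-(1,\dots,1)$ and $P_{G^*}^-(1,\dots,1)$ have equally many
lattice points.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:plus} to $G^*$. The lattice points of
$P_{G^*}^-(1,\dots,1)$ are the $a\in\Z^m$ with $|a|=n-1$ and
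$a([m]\setminus S)\geq n-|I_S|$ for all nonempty $S\subseteq[m]$. Such vectors
are nonnegative: this is clear if $m=1$, and otherwise we take
$S=[m]\setminus\{i\}$. The inequalities say that $a(S)\leq|I_S|-1$. So these
points form the set $D_G$, and Theorem~\ref{th:main} applies.
\end{proof}

\section{Appendix: Euler characteristic and reciprocity}
\label{sec:app}

Here we prove Theorem~\ref{th:rec}. The method is classical: it combines
Hadwiger's construction of the Euler characteristic~\cite{Had} with the
convolution of polytopes, as in Khovanskii--Pukhlikov~\cite{KP}. We use two
basic facts about relative interiors \cite[Theorem~6.6 and
Corollary~6.5.1]{Roc}. A linear map sends $P^\circ$ onto the relative interior
of the image of $P$. If a line $\ell$ meets $P^\circ$, then
$\ell\cap P^\circ=(\ell\cap P)^\circ$.

Write $[X]$ for the indicator function of a set $X\subseteq\R^n$. Let $\A_n$ be
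the real vector space spanned by the $[P]$, for polytopes $P\subset\R^n$. It is
closed under pointwise products. So it contains $[P^\circ]=[P]\prod_F([P]-[F])$,
where $F$ runs over the proper faces of $P$. For $f\in\A_n$ and $x\in\R^{n-1}$,
define the finite sum
$$
(\pi f)(x)=\sum_{s\in\R}\Big(f(x,s)-\lim_{\epsilon\to0^+}f(x,s+\epsilon)\Big).
$$
On a line, this sum is $1$ for a point or a closed interval, $-1$ for an open
interval, and $0$ for a half-open interval. Hence, if $Q\subset\R^{n-1}$ is the
projection of a nonempty polytope $P$, then $\pi[P]=[Q]$ and
$\pi[P^\circ]=(-1)^{\dim P-\dim Q}[Q^\circ]$. Applying $\pi$ a total of $n$
times, we get a linear map $\chi:\A_n\to\R$ with
$$
\chi[P]=1,\qquad \chi[P^\circ]=(-1)^{\dim P}.
$$
The first equality determines $\chi$, so $\chi$ does not depend on the choice of
linear coordinates.

Define a bilinear product by $(f*g)(x)=\chi\big(u\mapsto f(u)\,g(x-u)\big)$.
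Since $P$ meets $x-Q$ exactly when $x\in P+Q$, we have $[P]*[Q]=[P+Q]$ for
polytopes $P,Q\subset\R^n$. Thus $*$ makes $\A_n$ a commutative ring with unit
$[\{0\}]$, and multiplication by $[\{v\}]$ is translation by $v$.

\begin{lemma}
\label{lem:ring}
Let $P\subset\R^n$ be a polytope with vertices $v_1,\dots,v_k$, $k\geq1$, and
let $v_K=\sum_{j\in K}v_j$. Then
\begin{enumerate}
\item $[P]*[-P^\circ]=(-1)^{\dim P}\,[\{0\}]$;
\item $\sum_{K\subseteq\{1,\dots,k\}}(-1)^{|K|}\,[v_K+(k-|K|)P]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The value of the left-hand side at $x$ is $\chi[P\cap(x+P^\circ)]$. For
$x=0$ it is $(-1)^{\dim P}$. For $x\neq0$, choose coordinates in which $x=e_n$.
A line parallel to $x$ that meets $x+P^\circ$ also meets $P^\circ$. If it meets
$P$ in the interval $[\alpha,\beta]$, then its intersection with
$P\cap(x+P^\circ)$ is either empty or the half-open interval
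$(\alpha+1,\beta]$. So $\pi[P\cap(x+P^\circ)]=0$.

(2) First let $P$ be the simplex with vertices $v_j=e_j$ in $\R^k$. Then
$v_K+(k-|K|)P$ is the set of $t\in kP$ such that $t_j\geq1$ for all $j\in K$.
Every point of $kP$ has some coordinate $t_j\geq1$, so the identity is
inclusion-exclusion. For general $P$, embed this identity in $\R^{n+k}$ by
$t\mapsto(\sum t_jv_j,\,t)$ and remove the last $k$ coordinates using $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rec}]
By Lemma~\ref{lem:ring}(1), each $[P_i]$ is invertible in the ring $\A_n$. For
all $y\in\Z^m$, we can therefore define
$$
F_y=[P_1]^{*y_1}*\cdots*[P_m]^{*y_m},\qquad L(y)=\sum_{x\in\Z^n+\xi}F_y(x).
$$
The sum is finite because $F_y$ has bounded support. For $y\in\N^m$ we have
$F_y=[P(y)]$, and its inverse is $F_{-y}=(-1)^{\dim P(y)}[-P(y)^\circ]$. This
gives the two stated formulas.

Now take the identity of Lemma~\ref{lem:ring}(2) for $P=P_i$, multiply it by
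$F_y$ in the ring, and sum over $\Z^n+\xi$. Translation by the integer vector
$v_K$ does not change such a sum. We obtain
$$
\sum_{s=0}^k(-1)^s\binom ks\,L(y_1,\dots,y_i+k-s,\dots,y_m)=0
\quad\text{for all }y\in\Z^m.
$$
So, in each variable, $L$ is annihilated by a power of the difference operator.
By Newton's interpolation formula, $L$ is a polynomial on $\Z^m$.

Finally, let $\delta=\dim(P_1+\cdots+P_m)$ and fix $y\in\N^m$. As $r\to\infty$,
the polytope $rP(y)$ contains $O(r^\delta)$ points of $\Z^n+\xi$, that is,
$L(ry)=O(r^\delta)$. A nonzero homogeneous polynomial cannot vanish on all of
$\N^m$, so $\deg L\leq\delta$.
\end{proof}

\end{document}
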